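# A short proof of Meyer's embedding theorem for tempered representations of p-adic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved that the derived category of tempered representations of a reductive $p$-adic group embeds fully faithfully in the derived category of smooth representations. We give a short proof at full strength: arbitrary characteristic, arbitrary centre, disconnected groups, bornological modules and unbounded complexes. The only structure theory used is a weak Cartan decomposition and the openness of the big cell. The geometry reduces to two computations with matrix entries. The main estimate reduces to $\operatorname{vol}(KabK)\le \operatorname{vol}(KaK)\operatorname{vol}(KbK)$.

## 1. Introduction

### The theorem

Let $F$ be a non-Archimedean local field with uniformiser $\varpi$, and let $|\varpi|=q^{-1}$. Let $\mathbf G$ be a linear algebraic group over $F$ with reductive identity component, and put $G=\mathbf G(F)$. Fix a closed embedding $\mathbf G\subset \mathrm{GL}_N$ in which a maximal split torus $\mathbf A$ is diagonal. Put
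$$\|g\|=\max_{i,j}|g_{ij}|,\qquad \ell(g)=\log_q\max(\|g\|,\|g^{-1}\|),\qquad \sigma=1+\ell .$$
The function $\ell\colon G\to\mathbb Z_{\ge0}$ is proper, symmetric and subadditive. It is bi-invariant under the compact open subgroup $K=\{\ell=0\}$. The group $G$ is unimodular, and we normalise $\operatorname{vol}(K)=1$.

Let $\mathcal H$ be the convolution algebra of locally constant, compactly supported functions on $G$. For a compact open subgroup $U$, put $e_U=1_U/\operatorname{vol}(U)$.

The Schwartz algebra $\mathcal S$ consists of the functions $f$ that are bi-invariant under some $U$ and satisfy $\|\sigma^kf\|_2<\infty$ for all $k$. A subset is *bounded* if one $U$ works for all its members and each of these norms is bounded on it. This is Harish-Chandra's algebra, and its convolution is a bounded bilinear map ([V], [W, III.6.1]).

We use the categories of [M].

* Bornological vector spaces are complex, convex and complete. Thus every bounded set lies in a bounded disc that is the unit ball of a Banach space.
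* A representation of $G$ by bounded operators is *smooth* if every bounded set is fixed pointwise by an open subgroup. Morphisms are bounded equivariant linear maps.
* A smooth representation $V$ is *tempered* if the action of $\mathcal H$ extends to a bounded action $\mathcal S\times V\to V$.
* A complex is *exact* if it has a bounded linear contracting homotopy.
* $\mathrm{Der}(\mathcal H)$ and $\mathrm{Der}(\mathcal S)$ are the homotopy categories of unbounded complexes of smooth, respectively tempered, representations, modulo exact complexes.

**Theorem (Meyer).** *The canonical functor $\mathrm{Der}(\mathcal S)\to\mathrm{Der}(\mathcal H)$ is fully faithful.*

The proof occupies §§2–5. The variant with a central character is proved in §6.

### Previous proofs

Meyer [M] contracts the bar complex of a discrete homogeneous space by prisms along a combing, following his work on discrete groups [M2]. He obtains the combing from the CAT(0) geometry of the Bruhat–Tits building and makes it equivariant using fixers of convex hulls. To bound the contraction, he identifies $\mathcal S(G)\hat\otimes\mathcal S(G)$ with $\mathcal S(G\times G)$ by nuclearity, realises the completed complex in function spaces, and estimates the blocks of an operator matrix.

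The simplest proof I know in the literature is that of Opdam and Solleveld [OS]. It uses the Schneider–Stuhler resolutions, Bernstein's category equivalence and its tempered analogue, and a contraction of the building with uniformly bounded coefficients. Disconnected groups require a further argument. Bestvina and Savin [BS] gave another construction of such a contraction.

### What is new

The theorem is Meyer's, and the contribution here is the proof. I keep his prism homotopy, and Lemma 1 is a form of his smoothness condition. Factorisations of this kind are used to insert idempotents in [OS, §2] and [BS, §4]. The use of $L^2$-norms together with polynomial growth of double cosets goes back to Vignéras [V].

Three steps replace the remaining machinery.

1. **Paths are read off from arbitrary Cartan decompositions.** They stay close to each other because a maximum of affine functions is convex. No building is needed, and the centre and the component group require no attention.
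2. **The contraction is made equivariant by averaging.** The paths need not be equivariant, so hulls and their fixers disappear.
3. **The contraction is estimated on one double coset at a time.** Each resulting term is an elementary tensor of two double-coset functions, as in (8) below. Submultiplicativity of volume then gives the bound. No description of a completed tensor product is needed.

No result of [M], [OS] or [BS] is used. The Cartan decomposition is usually proved with buildings, but it already underlies the basic theory of $\mathcal S$, and hence both earlier proofs.

## 2. Two matrix computations

Identify the cocharacter lattice $\Lambda$ of $\mathbf A$ with a subgroup of $\mathbb Z^N$. Write $\varpi^\lambda=\operatorname{diag}(\varpi^{\lambda_i})\in G$ and $|\lambda|=\max_i|\lambda_i|=\ell(\varpi^\lambda)$. We use two standard facts.

**(C) Cartan decomposition.** *There is a compact set $\Omega=K\Omega K$ with $G=\Omega\,\varpi^\Lambda\,\Omega$.*

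For connected groups this follows from [T, 3.3.3], since $\varpi^\Lambda$ is cocompact in the centraliser of $\mathbf A$. In general, enlarge $\Omega$ by finitely many translates.

**(B) Big cell.** *Put $P_\lambda=\{g\in G: g_{ij}=0\text{ whenever }\lambda_i<\lambda_j\}$. For every open subgroup $U$, the set $(U\cap P_\lambda)(U\cap P_{-\lambda})$ is a neighbourhood of $1$.*

This holds because multiplication from the product of the unipotent radical attached to $\lambda$ and the parabolic subgroup attached to $-\lambda$ is an open immersion into $\mathbf G^\circ$ [CGP, 2.1.8].

Fix a rounding map $[\,\cdot\,]\colon\Lambda\otimes\mathbb R\to\Lambda$ with bounded error. Constants in $O(1)$ depend only on the choices made so far.

A **cut** of $g\in G$ is a factorisation $g=ab$ of the form
$$a=\omega\,\varpi^{[t\lambda]},\qquad b=\varpi^{\lambda-[t\lambda]}\,\omega' \qquad(\omega,\omega'\in\Omega,\ \lambda\in\Lambda,\ 0\le t\le1).$$
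Multiplying $a$ on the left or $b$ on the right by an element of $K$ gives another cut. Since $\ell(g)=|\lambda|+O(1)$, there is a constant $c_0$ such that all cuts satisfy
$$\ell(a),\ \ell(b)\le \ell(g)+c_0. \tag{1}$$

**Lemma 1.** *Every compact open subgroup $U$ has an open subgroup $U'$ such that, for all cuts $ab$,*
$$U'\subset (U\cap a^{-1}Ua)\,(U\cap bUb^{-1}).$$

*Proof.* Conjugation by $\varpi^\nu$ multiplies the $(i,j)$ entry of a matrix by $\varpi^{\nu_i-\nu_j}$. For $u\in P_\lambda$, the nonzero entries of $u-1$ have $\lambda_i\ge\lambda_j$. For $u\in P_{-\lambda}$, they have $\lambda_i\le\lambda_j$. Since $t\ge0$ and $1-t\ge0$, there is a constant $c$, independent of the cut, with
$$\|aua^{-1}-1\|\le c\|u-1\|\quad(u\in P_\lambda),\qquad \|b^{-1}ub-1\|\le c\|u-1\|\quad(u\in P_{-\lambda}).$$
So one open subgroup $U_1\subset U$ satisfies $U_1\cap P_\lambda\subset a^{-1}Ua$ and $U_1\cap P_{-\lambda}\subset bUb^{-1}$ for all cuts.

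There are only finitely many pairs $(P_\lambda,P_{-\lambda})$, because they depend only on the ordering of the coordinates of $\lambda$. By (B), one open subgroup $U'$ lies in all the sets $(U_1\cap P_\lambda)(U_1\cap P_{-\lambda})$. ∎

Let $X=G/K$, with base point $o=K$. The metric $d(go,g'o)=\ell(g^{-1}g')$ is $G$-invariant and has finite balls. We also regard $\ell$ and $\sigma$ as functions on $X$.

**Lemma 2.** *There are maps $p_k\colon X\to X$, for integers $k\ge0$, such that:*

1. *$p_0x=o$, and $p_kx=x$ for $k\ge\sigma(x)$;*
2. *$d(p_kx,p_ly)\le 3d(x,y)+|k-l|+O(1)$;*
3. *for all $g$ and $k$, there is a cut $g=ab$ with $d(p_k(go),ao)=O(1)$.*

*Proof.* For each $x$, choose any expression $x=\omega_x\varpi^{\lambda_x}\omega_x'o$ as in (C). Put
$$\gamma_x(t)=\omega_x\varpi^{[t\lambda_x]},\qquad t_k(x)=\min(1,k/\sigma(x)).$$
Define $p_kx=\gamma_x(t_k(x))o$ for $0<k<\sigma(x)$, and define the other values by property 1. In all cases $p_kx$ is within $O(1)$ of $\gamma_x(t_k(x))o$. This gives property 3.

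Given $x,y$, put $\lambda=\lambda_x$, $\mu=\lambda_y$ and $\theta=\omega_x^{-1}\omega_y$. Then
$$\log_q\|\gamma_x(t)^{-1}\gamma_y(t)\|=\max_{\theta_{ij}\ne0}\bigl(\log_q|\theta_{ij}|+t(\lambda_i-\mu_j)\bigr)+O(1).$$
The maximum is a convex function of $t$. It is $O(1)$ at $t=0$ and at most $d(x,y)+O(1)$ at $t=1$. Hence it is at most $d(x,y)+O(1)$ on $[0,1]$. The same holds with $x$ and $y$ exchanged.

Also $\ell(\gamma_x(s)^{-1}\gamma_x(t))\le|s-t|\sigma(x)+O(1)$. Therefore
$$d(\gamma_x(s)o,\gamma_y(t)o)\le |s-t|\sigma(x)+d(x,y)+O(1).$$
Take $s=t_k(x)$ and $t=t_l(y)$. Then
$$|s-t|\sigma(x)\le\bigl|\min(k,\sigma(x))-\min(l,\sigma(y))\bigr|+|\sigma(x)-\sigma(y)|\le|k-l|+2d(x,y).$$
This gives property 2. ∎

## 3. A contraction of the bar complex

For $n\ge0$, let $C_n$ be the vector space spanned by $X^{n+1}$, with a tuple set equal to zero if two consecutive entries agree. The remaining tuples are called *simplices*. They form a basis, which $G$ permutes with compact open stabilisers. Put $C_{-1}=\mathbb C$, and let $\partial$ be the usual alternating sum of faces, with $\partial(x)=1$ on $C_0$.

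**Lemma 3.** *The augmented complex $C_\bullet$ has a $K$-equivariant contraction $h$ with the following property. For each simplex $\xi$, there are a finite set $Y_\xi$ of simplices and a constant $c_\xi$ such that, for every $g\in G$,*
$$h(g\xi)=\sum_i\alpha_i\,a_i\eta_i,\qquad \sum_i|\alpha_i|\le c_\xi\,\sigma(g). \tag{2}$$
*Here the sum is finite, $\alpha_i\in\mathbb R$, $\eta_i\in Y_\xi$, and each $g=a_ib_i$ is a cut.*

*Proof.* Put $h'(1)=(o)$ and
$$h'(x_0,\dots,x_n)=\sum_{k\ge0}\sum_{j=0}^n(-1)^j(p_kx_0,\dots,p_kx_j,p_{k+1}x_j,\dots,p_{k+1}x_n).$$
The inner sum is the standard prism homotopy from $p_k$ to $p_{k+1}$. It vanishes on degenerate tuples, and also when $k\ge\max_j\sigma(x_j)$. The prism identities telescope, so $\partial h'+h'\partial=\mathrm{id}$.

Let $\xi=(x_0,\dots,x_n)$. Since $\sigma(gx_j)\le\sigma(g)\sigma(x_j)$, the sum for $h'(g\xi)$ has at most $c_\xi\sigma(g)$ nonzero terms, where $c_\xi=(n+1)\max_j\sigma(x_j)$.

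For each $k$, take the cut $g=ab$ from Lemma 2(3). By Lemma 2(2), every vertex of the $k$-th prism on $g\xi$ lies within $3\max_j\ell(x_j)+O(1)$ of $ao$. Let $Y_\xi$ be the finite set of $(n+1)$-simplices in the ball of that radius about $o$. Then $h'$ satisfies (2).

Now put $h=\int_K u^{-1}h'u\,du$. On each chain the integrand is locally constant, so this is a finite convex combination. Thus $h$ is a $K$-equivariant contraction. It still satisfies (2), because $\sigma(ug)=\sigma(g)$ and a cut $ug=ab$ gives a cut $g=(u^{-1}a)b$. ∎

## 4. Extending the contraction

For a smooth representation $M$, put $LM=\mathcal S\hat\otimes_{\mathcal H}M$. By definition, bounded linear maps out of $LM$ correspond to bounded $\mathcal H$-balanced bilinear maps on $\mathcal S\times M$. The functor $L$ is extension of scalars, left adjoint to the inclusion of tempered into smooth representations. Its unit is
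$$\iota\colon M\to LM,\qquad \iota(m)=e_U\otimes m\quad\text{for any $U$ fixing }m,$$
and $\iota(fm)=f\otimes m$ for $f\in\mathcal H$.

For $f\in\mathcal S$, the truncations $f_n=f1_{\{\ell\le n\}}$ lie in $\mathcal H$, and the set $\{n(f-f_n)\}$ is bounded. So a bounded linear map on $\mathcal S$ is determined by its restriction to $\mathcal H$. Consequently,
$$\text{a bounded linear map on $LM$ is determined by its composite with }\iota. \tag{3}$$

Put $w(g)=\operatorname{vol}(KgK)^{1/2}$. Counting cosets gives, for every open subgroup $U\subset K$,
$$w(ab)\le w(a)w(b),\qquad [K:U]^{-2}w(g)^2\le\operatorname{vol}(UgU)\le w(g)^2. \tag{4}$$
Each set $\Omega\varpi^\lambda\Omega$ is a union of $U$-double cosets, whose number is bounded independently of $\lambda$. On this set, $\ell=|\lambda|+O(1)$. Hence (C) gives
$$\sum_{UgU\in U\backslash G/U}\sigma(g)^{-N-1}<\infty. \tag{5}$$

Call $r\colon\mathbb Z_{\ge0}\to[0,\infty)$ *rapid* if $n^kr(n)$ is bounded for every $k$. For such $r$, put
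$$\Delta(U,r)=\{\,r(\ell(g))\,w(g)\,e_Uge_U: g\in G\,\}\subset\mathcal H .$$
Here $e_Uge_U=1_{UgU}/\operatorname{vol}(UgU)$. By (4), its $L^2$-norm is at most $[K:U]/w(g)$. So **$\Delta(U,r)$ is bounded in $\mathcal S$**. The next lemma says that it suffices to test maps on these sets.

**Lemma 4.** *Let $\phi\colon M\to E$ be a linear map from a smooth representation to a bornological vector space. Suppose that for each bounded $T\subset M$ there are arbitrarily small $U$ such that $\phi(\Delta(U,r)T)$ is bounded for all rapid $r$. Then $\phi=\tilde\phi\circ\iota$ for a bounded linear map $\tilde\phi\colon LM\to E$.*

*Proof.* Let $B\subset\mathcal S$ and $T\subset M$ be bounded. Choose $U$ as in the hypothesis, so small that all $f\in B$ are $U$-bi-invariant. The function
$$r(n)=(1+n)^{N+1}\sup_{f\in B}\|f1_{\{\ell=n\}}\|_2$$
is rapid. For $f\in B$ we have
$$f1_{UgU}=f(g)\operatorname{vol}(UgU)\,e_Uge_U,\qquad |f(g)|\operatorname{vol}(UgU)\le\|f1_{UgU}\|_2\,w(g). \tag{6}$$
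So $f1_{UgU}$ is an element of $\Delta(U,r)$ times a scalar of modulus at most $\sigma(g)^{-N-1}$. By (5), the series
$$\beta(f,m)=\sum_{UgU}\phi\bigl((f1_{UgU})\,m\bigr)\qquad(f\in B,\ m\in T)$$
converges absolutely, with uniformly bounded sum, in the Banach space of a bounded disc containing $\phi(\Delta(U,r)T)$.

The sum equals $\lim_n\phi(f_nm)$, so it is independent of the choices. We obtain a bounded bilinear map $\beta\colon\mathcal S\times M\to E$ with $\beta(f,m)=\phi(fm)$ for $f\in\mathcal H$. For $f'\in\mathcal H$, the identity $\beta(ff',m)=\beta(f,f'm)$ holds when $f\in\mathcal H$, and hence for all $f\in\mathcal S$. So $\beta$ defines $\tilde\phi$. ∎

Give $C_n\otimes V=\bigoplus_\xi\xi\otimes V$ the direct-sum bornology and the diagonal action of $G$.

**Proposition 5.** *If $V$ is tempered and $n\ge0$, there is a bounded linear map*
$$\tilde h\colon L(C_n\otimes V)\to L(C_{n+1}\otimes V)\qquad\text{with}\qquad \tilde h\circ\iota=\iota\circ(h\otimes1).$$

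*Proof.* We apply Lemma 4 to $\phi=\iota\circ(h\otimes1)$. Every bounded subset of $C_n\otimes V$ lies in a finite sum of sets $\xi\otimes T$, with $T\subset V$ bounded. So fix $\xi$ and $T$. It suffices to show that $\phi(\Delta(U,r)(\xi\otimes T))$ is bounded for all sufficiently small $U$ and all rapid $r$.

Let $U\subset K$ fix $\xi$ and every element of $Y_\xi$ and of $T$. Take $U'$ from Lemma 1, and write $e=e_U$ and $e'=e_{U'}$. For $v\in T$, the $K$-equivariance of $h$ and (2) give
$$(h\otimes1)\bigl(ege\,(\xi\otimes v)\bigr)=e\,\bigl(h(g\xi)\otimes gv\bigr)=\sum_i\alpha_i\;ea_i\,(\eta_i\otimes b_iv). \tag{7}$$

Consider one term $ea(\eta\otimes bv)$. Write $u\in U'$ as $u_1u_2$, with $u_1\in U\cap a^{-1}Ua$ and $u_2\in U\cap bUb^{-1}$. Then $eau_1=ea$, and $u_2$ fixes both $\eta$ and $bv$. Hence $eau(\eta\otimes bv)=ea(\eta\otimes bv)$. Average over $u\in U'$. Since $U'$ fixes $\eta$ and $v$, and $ee'=e$, we get
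$$ea\,(\eta\otimes bv)=e\,(e'ae')\,\bigl(\eta\otimes(e'be')v\bigr). \tag{8}$$
The image of (8) under $\iota$ is $\Phi_\eta(e'ae',e'be',v)$, where
$$\Phi_\eta\colon\mathcal S\times\mathcal S\times V\to L(C_{n+1}\otimes V),\qquad \Phi_\eta(f,f',v)=ef\otimes(\eta\otimes f'v).$$
This trilinear map is bounded because $V$ is tempered.

Given a rapid $r$, the function $r'(j)=\sup_{k\ge j-c_0}\sqrt{(1+k)r(k)}$ is also rapid. By (1) and (4), every cut $g=ab$ satisfies
$$\sigma(g)\,r(\ell(g))\,w(g)\ \le\ r'(\ell(a))\,w(a)\cdot r'(\ell(b))\,w(b).$$
Multiply (7) by $r(\ell(g))w(g)$ and use $\sum_i|\alpha_i|\le c_\xi\sigma(g)$. We find that $\phi(\Delta(U,r)(\xi\otimes T))$ lies in $c_\xi$ times the absolutely convex hull of
$$\bigcup_{\eta\in Y_\xi}\Phi_\eta\bigl(\Delta(U',r'),\,\Delta(U',r'),\,T\bigr).$$
This set is bounded. ∎

## 5. Proof of the theorem

The rest is formal. For a tempered representation $V$, consider the augmented complex
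$$\cdots\to L(C_1\otimes V)\to L(C_0\otimes V)\xrightarrow{\ \epsilon\ }V\to0,\qquad \epsilon(f\otimes(x\otimes v))=fv. \tag{9}$$
The maps $\tilde h$, together with $v\mapsto\iota(o\otimes v)$ on $V$, form a bounded contraction of (9) that is natural in $V$. Indeed, the homotopy identity and naturality hold after composition with $\iota$, so they hold by (3).

Now let $V$ be any complex of tempered representations. Let $R$ be the direct-sum total complex of $(C_n\otimes V)_{n\ge0}$. By naturality, $h\otimes1$ and $\tilde h$ commute with the maps induced by the differential of $V$. So they contract the augmented total complexes. Thus
$$R\to V\qquad\text{and}\qquad LR\to V$$
have exact cones. They are therefore isomorphisms in $\mathrm{Der}(\mathcal H)$ and $\mathrm{Der}(\mathcal S)$, respectively.

Write $[\,\cdot\,,\cdot\,]$ for homotopy classes of bounded equivariant chain maps. We claim that $[R,Q]=0$ for every exact complex $Q$ of smooth representations. Frobenius reciprocity gives
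$$\operatorname{Hom}^\bullet_G(C_n\otimes V,Q)=\prod_\xi\operatorname{Hom}^\bullet_{G_\xi}(V,Q),$$
where $\xi$ runs over orbit representatives of $n$-simplices and $G_\xi$ is the stabiliser. Average a bounded contraction of $Q$ over the compact group $G_\xi$. By smoothness, the average is a finite sum on each bounded set, so it is a bounded equivariant contraction. Hence the displayed complexes are acyclic.

The complex $\operatorname{Hom}^\bullet_G(R,Q)$ is their product total complex over $n\ge0$. Its differential is $\delta_0+\delta_1$, where $\delta_0$ preserves $n$ and $\delta_1$ raises it by one. Given a cocycle $(z_n)$, put $y_{-1}=0$ and solve $\delta_0y_n=z_n-\delta_1y_{n-1}$ successively. This is possible because each right-hand side is a $\delta_0$-cocycle. Then $(y_n)$ is a primitive of $(z_n)$, which proves the claim.

By adjunction, also $[LR,Q]=0$ for every exact complex $Q$ of tempered representations. Therefore morphisms out of $R$ and $LR$ in the respective derived categories are just homotopy classes. For every complex $W$ of tempered representations, we obtain
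$$\operatorname{Hom}_{\mathrm{Der}(\mathcal S)}(V,W)\cong[LR,W]\cong[R,W]\cong\operatorname{Hom}_{\mathrm{Der}(\mathcal H)}(V,W).$$
The composite is induced by the canonical functor, because $\epsilon\circ\iota$ is the augmentation $R\to V$. ∎

## 6. Fixed central character

Let $\mathbf Z$ be a central torus of $\mathbf G$, for example its connected centre. Let $\chi$ be a unitary character of $Z=\mathbf Z(F)$. Define $\mathcal H_\chi\subset\mathcal S_\chi$ using functions with $f(zg)=\chi(z)^{-1}f(g)$, taking supports, lengths, norms and convolution on $G/Z$. Meyer also proves the following variant.

**Theorem′.** *The functor $\mathrm{Der}(\mathcal S_\chi)\to\mathrm{Der}(\mathcal H_\chi)$ is fully faithful.*

*Proof.* The same proof applies, with the following changes.

*Lengths.* Choose a closed linear embedding $\rho$ of $\mathbf G/\mathbf Z$ in which the image of $\mathbf A$ is diagonal. Define $\ell$, $\sigma$ and $K$ through $\rho$. The quotient morphism is smooth, so $G/Z$ is open in $(\mathbf G/\mathbf Z)(F)$. Hence $K/Z$ is compact and balls in $G/K$ are finite. Applying (5) to $\mathbf G/\mathbf Z$ gives (5) for the double cosets $ZUgU$, with $N$ replaced by $\dim\rho$.

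*Geometry.* Replace $\Omega$ by $K\Omega K$, which is compact modulo $Z$. Lemma 1 is proved in the original embedding, since central factors do not affect conjugation. Inequality (1) and Lemma 2 are proved with the matrices $\rho(g)$.

*Averages.* Averages over $K$ and $G_\xi$ are taken modulo $Z$, which acts trivially on the operators being averaged.

*Double cosets.* In §4, take volumes in $G/Z$ and use compact open subgroups $U$ with $\chi|_{U\cap Z}=1$. Read $e_Uge_U$ as its image in $\mathcal H_\chi$ under $f\mapsto\int_Z\chi(z)f(z\,\cdot)\,dz$, with compatible Haar measures. This image is supported on $ZUgU$ and has modulus at most $\operatorname{vol}(ZUgU/Z)^{-1}$. So $\Delta(U,r)$ is still bounded.

Finally, (6) holds with $ZUgU$ in place of $UgU$. It is trivial if $f(g)=0$. Otherwise, bi-invariance of $f$ forces $\chi(z)=1$ whenever $zg\in UgU$, so the image of $e_Uge_U$ takes the value $\operatorname{vol}(ZUgU/Z)^{-1}$ at $g$.

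With these conventions, the proofs of Lemmas 3 and 4, Proposition 5 and §5 are unchanged. ∎
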